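\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\fra{{\mathfrak a}}
\def\frg{{\mathfrak g}}
\def\frh{{\mathfrak h}}
\def\frk{{\mathfrak k}}
\def\frl{{\mathfrak l}}
\def\frm{{\mathfrak m}}
\def\frn{{\mathfrak n}}
\def\frs{{\mathfrak s}}
\def\frt{{\mathfrak t}}
\def\rk{\operatorname{rk}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\ch{\operatorname{ch}}
\def\chsl{\widetilde{\operatorname{ch}}}
\def\sign{\operatorname{sign}}
\def\tr{\operatorname{tr}}
\def\erf{\operatorname{erf}}
\def\Hom{\operatorname{Hom}}
\def\<{\langle}
\def\>{\rangle}
\def\punkt{\,\cdot\,}
\def\Dsl{{\tilde D}}
\def\Adach{\hat A}
\def\Adachsl{\tilde{\hat A}}
\def\Ldachsl{\tilde{\hat L}}
\def\LC{^{\mathrm{LC}}}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Lemma}[equation]{Lemma}
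\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\title[Goette's formula for eta invariants]
{A short proof of Goette's formula for eta invariants of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We reprove Goette's formula for the infinitesimally equivariant
$\eta$-invariants of Dirac operators on a compact homogeneous space~$G/H$.
After twisting by a virtual representation of~$G$ that vanishes on~$H$,
the variation formula alone determines the invariant.
\end{abstract}
\maketitle

The $\eta$-invariant of Atiyah, Patodi and Singer~\cite{APS} depends on the
whole spectrum of an operator and is rarely known in closed form.
For Dirac operators on a quotient~$M=G/H$ of compact Lie groups,
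a formula was found by Goette~\cite{G3}.
It has served to identify the diffeomorphism type
of~$\mathrm{SO}(5)/\mathrm{SO}(3)$ in~\cite{GKS},
and recently to compute invariants of $G_2$-structures in~\cite{Al}.
The formula describes a power series~$\eta_X(D)$ in~$X\in\frg$
whose constant term is~$\eta(D)$.

Goette's proof, the only one we know of, has three parts.
The comparison theorem of~\cite{G2}, since generalised in~\cite{LM2},
splits~$\eta_X(D)$ into Donnelly's equivariant
invariant~$\eta_{e^{-X}}(D)$ and a ``Bott localisation defect''.
The former is computed in~\cite{G1}.
The latter is computed in~\cite{G3} from a fibration formula
for singular currents.
Here we prove the theorem without any of these three results.

\begin{thm}[Goette; see Theorem~\ref{Main} below]
  Let~$H\subset G$ be compact and connected,
  and let~$D^\kappa$ be the Dirac operator on~$G/H$ twisted by an
  irreducible $\frh$-module~$V^\kappa$.
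  Then~$\eta_X(D^\kappa)$ consists of
  \begin{enumerate}
  \item an explicit sum over the Weyl group of~$G$,
    present only if~$\rk G=\rk H+1$,
  \item a Chern-Simons integral comparing the reductive
    and the Levi-Civita connection, and
  \item a virtual character that counts the eigenvalues changing sign
    between~$D^\kappa$ and the reductive Dirac operator~$\Dsl^\kappa$.
  \end{enumerate}
\end{thm}

The statement printed in~\cite{G3} needs a few corrections concerning signs
and the kernel of~$\Dsl^\kappa$. They are listed in Remark~\ref{Compare}.

The idea of the proof is the following.
If~$\dim M$ is odd, then~$\rk H<\rk G$, so~$G$ has two inequivalent
representations~$U^\pm$ that agree on~$H$.
Let~$\chi_U$ be the difference of their characters,
and twist~$D$ by the trivial bundles~$M\times U^\pm$.
By definition, the two $\eta$-invariants differ
by~$\chi_U(e^{-X})\,\eta_X(D)$.
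But the two bundles are equivariantly isomorphic,
so we have merely changed a connection.
The difference is therefore a spectral flow plus the integral of a smooth form.
The spectral flow turns out to be a telescoping sum,
and the integral is given by the localisation formula for isolated zeros.
It remains to divide by~$\chi_U(e^{-X})$.

We quote three standard results: the local family index theorem,
Kostant's description of harmonic spinors on flag manifolds,
and the Berline-Vergne localisation formula.
Inverting a character that vanishes on the isotropy groups
is the device behind the localisation theorem of Atiyah and Segal~\cite{AS}.
The closest earlier use of it that we know is by Liu and Ma~\cite{LM1}.
They combine it with the variation formula for Donnelly's invariant
of a circle action, and work modulo rational functions with integer coefficients.
The passage through~$G/S$, for a maximal torus~$S$ of~$H$,
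is taken from~\cite{G1}, \cite{G3}.

Section~\ref{EtaSection} proves the variation formula
and finds the signs of the eigenvalues of~$\Dsl^\kappa$.
Section~\ref{TwistSection} carries out the twisting argument.

\section{Equivariant \texorpdfstring{$\eta$}{eta}-invariants
and spectral flow}\label{EtaSection}

Throughout, $H\subset G$ are compact connected Lie groups.
We fix an invariant scalar product on~$\frg$ and give~$M=G/H$ the induced metric
and an orientation.
Quotients such as~$\frm=\frg/\frh$ are identified with orthogonal complements.

\subsection{The variation formula}\label{VarSection}
For~$X\in\frg$, let~$\mathcal L_X$ be the derivative of the action
of~$e^{tX}$ on sections, and put
	$$X_M|_p=\frac d{dt}\Bigr|_{t=0}e^{-tX}p
	\qquad\text{and}\qquad
	d_X=d-2\pi i\,\iota_{X_M}\;.$$
An invariant connection~$\nabla$ has the equivariant
curvature~$F_X=(\nabla-2\pi i\,\iota_{X_M})^2+2\pi i\,\mathcal L_X$.
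With~$\Adach(z)=\frac{z/2}{\sinh(z/2)}$, it defines the $d_X$-closed forms
	$$\ch_X(V,\nabla)=\tr e^{-F_X/2\pi i}
	\qquad\text{and}\qquad
	\Adach_X(TM,\nabla)=\det\nolimits^{1/2}\Adach(F_X/2\pi i)\;,$$
which are analytic in~$X$ near~$0$.
A tilde denotes the Chern-Simons form along the straight line between two
connections, so
that~$d_X\chsl_X(V,\nabla_0,\nabla_1)=\ch_X(V,\nabla_1)-\ch_X(V,\nabla_0)$.

For a Euclidean space~$\frn$ with oriented orthonormal
base~$e_1,\dots,e_n$, let~$\Sigma_\frn$ be the spinor module,
with~$c(v)^2=-|v|^2$ and chirality
operator~$\Gamma_\frn=i^{[(n+1)/2]}c(e_1)\cdots c(e_n)$.
For odd~$n$, we take the module on which~$\Gamma_\frn=1$.

Let~$\mathcal E\to M$ be an equivariant Hermitian Clifford module.
Locally, it is the spinor bundle twisted by a bundle~$V$.
The Levi-Civita connection~$\nabla\LC$ and an invariant unitary
connection~$\nabla$ on~$V$ define a Dirac operator~$D$.
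Its {\em infinitesimally equivariant $\eta$-invariant\/}~\cite{G2} is the
$\Ad$-invariant formal power series
\begin{equation}\label{EtaDef}
  \eta_X(D)=\frac2{\sqrt\pi}\int_0^\infty
	\tr\Bigl(\frac{\partial Q_s}{\partial s}\,e^{-Q_s^2-\mathcal L_X}\Bigr)\,ds\;,
  \qquad Q_s=sD+\frac{c(X_M)}{4s}\;.
\end{equation}
Its constant term is~$\eta(D)$.
Limits and estimates of power series are understood coefficientwise.

On the isotypic component~$V^\gamma\otimes\Hom_H(V^\gamma,\mathcal E_{eH})$
of~$L^2(\mathcal E)$ belonging to~$\gamma\in\hat G$,
the operator~$D$ acts through a Hermitian matrix~${}^{\gamma\!}D$
on the second factor.
Let~$\eta({}^{\gamma\!}D)$ and~$h({}^{\gamma\!}D)$ be its signature and nullity,
and consider the formal sum of characters
	$$\Xi(D)=\sum_{\gamma\in\hat G}\eta({}^{\gamma\!}D)\,\chi_G^\gamma\;.$$
Such sums can be multiplied by virtual characters.
We evaluate them only when they are finite.

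Suppose that~$D_r=(1-r)D_0+rD_1$, where~$D_0$ is a Dirac operator
and~$D_1-D_0$ is invariant, selfadjoint and bounded.
Since~$D_0$ has discrete spectrum,
\begin{equation}\label{Gap}
  |{}^{\gamma\!}D_r|\ge1\qquad\text{for all~$r\in[0,1]$,
	outside a finite set of~$\gamma$.}
\end{equation}
Hence~$\Xi(D_1)-\Xi(D_0)$ is a finite sum.

Now let~$\dim M$ be odd, let~$D_0$, $D_1$ belong to two
connections~$\nabla_0$, $\nabla_1$ on~$V$,
and form~$Q_{s,r}$ from~$D_r$ as in~\eqref{EtaDef}.

\begin{Theorem}[{\cite[Theorem~2.10]{BF}}]\label{LocalThm}
  We have
  $$\lim_{s\to0}\frac1{\sqrt\pi}\int_0^1
	\tr\Bigl(\frac{\partial Q_{s,r}}{\partial r}
		\,e^{-Q_{s,r}^2-\mathcal L_X}\Bigr)\,dr
  =-\int_M\Adach_X\bigl(TM,\nabla\LC\bigr)\,\chsl_X(V,\nabla_0,\nabla_1)\;.$$
\end{Theorem}

This is the $dr$-component of the local index theorem for the
families~$(P\times_GM)\times[0,1]$ over~$(P/G)\times[0,1]$,
where~$P$ is any principal $G$-bundle with connection.
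The variable~$X$ stands for the curvature of~$P$,
see~\cite[Section~10.7]{BGV}.
Being local, the theorem needs no global spin structure.
The following consequence is known, but we include the proof.

\begin{Proposition}\label{VarProp}
  In this situation,
  \begin{multline*}
    \eta_X(D_1)-\eta_X(D_0)
    =2\int_M\Adach_X\bigl(TM,\nabla\LC\bigr)\,\chsl_X(V,\nabla_0,\nabla_1)\\
	+\bigl(\Xi(D_1)-\Xi(D_0)\bigr)\bigl(e^{-X}\bigr)\;.
  \end{multline*}
\end{Proposition}

\begin{proof}
For~$(s,r,v)\in(0,\infty)\times[0,1]\times\R$,
put~$Q=sD_r+v\,c(X_M)$ and~$K=Q^2+\mathcal L_X$.
Since~$Q$ commutes with~$K$, the expression
	$$\int_0^1\tr\bigl(Q'\,e^{-aK}\,(QQ''+Q''Q)\,e^{-(1-a)K}\bigr)\,da$$
is symmetric in the variations~$Q'$, $Q''$ of~$Q$.
By Duhamel's formula, the one-form~$\frac2{\sqrt\pi}\tr(dQ\,e^{-K})$
is therefore closed. Let~$\Phi(s,r,v)$ be a primitive.
By~\eqref{EtaDef}, $\eta_X(D_1)-\eta_X(D_0)$ is the increment of
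	$$\Phi\bigl(s,1,\tfrac1{4s}\bigr)-\Phi\bigl(s,0,\tfrac1{4s}\bigr)$$
from~$s=0$ to~$s=\infty$.
By Theorem~\ref{LocalThm}, the end~$s=0$ contributes the integral in the claim.

For~$s\ge1$ and~$0\le v\le\frac1{4s}$, write~$K=s^2D_r^2+R$.
Then~$R$ is a polynomial in~$X$ without constant term,
whose coefficients form a bounded family of first order operators.
So each coefficient of~$e^{-K}$ involves finitely many Duhamel terms
	$$\pm\int_{a_0+\dots+a_k=1}e^{-a_0s^2D_r^2}\,Re^{-a_1s^2D_r^2}
		\cdots Re^{-a_ks^2D_r^2}\,da\;.$$
The $j$-th factor has norm~$O(a_j^{-1/2})$,
and a factor with~$a_j\ge\frac1{k+1}$ has bounded trace norm.
Hence~$\partial\Phi/\partial v$ is bounded,
and we may replace~$v=\frac1{4s}$ by~$v=0$ as~$s\to\infty$.
Finally,
	$$\Phi(s,1,0)-\Phi(s,0,0)
	=\frac{2s}{\sqrt\pi}\int_0^1
		\tr\bigl((D_1-D_0)\,e^{-s^2D_r^2}\,e^{-\mathcal L_X}\bigr)\,dr\;.$$
The isotypic components satisfying~\eqref{Gap}
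contribute~$O(se^{-s^2})$ in total.
Each of the remaining ones contributes
	$$\chi_G^\gamma\bigl(e^{-X}\bigr)
	\,\tr\bigl(\erf(s\,{}^{\gamma\!}D_1)-\erf(s\,{}^{\gamma\!}D_0)\bigr)\;,$$
and~$\erf(sx)\to\sign x$ as~$s\to\infty$.
\end{proof}

\subsection{The reductive Dirac operator}\label{RedSection}
Let~$\frl\subset\frk$ be subalgebras of~$\frg$,
and let~$e_i$ run through an orthonormal base of~$\frk/\frl$.
An element~$Z\in\frl$ acts on~$\Sigma_{\frk/\frl}$
by~$\frac14\sum\<[Z,e_i],e_j\>\,c(e_i)c(e_j)$.
For a unitary $\frk$-module~$V$, the operator
\begin{equation}\label{Cubic}
  D_{\frk/\frl}=\sum_ie_i\otimes c(e_i)
	+\frac1{12}\sum_{i,j,k}\<[e_i,e_j],e_k\>\,c(e_i)c(e_j)c(e_k)
\end{equation}
on~$V\otimes\Sigma_{\frk/\frl}$ is symmetric
and commutes with the diagonal action of~$\frl$.

If~$\fra\subset\frk$ is maximal abelian and positive roots are chosen,
we orient~$\frk/\fra$ as the complex $\fra$-module whose weights are these roots.
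Let~$\rho$ be their half sum.
Then~$\Gamma_{\frk/\fra}=1$ on the line of weight~$-\rho$ in~$\Sigma_{\frk/\fra}$.

\begin{Theorem}[{\cite[Section~4]{Ko}}]\label{KostantThm}
  Let~$V^\mu$ be the irreducible $\frk$-module of highest weight~$\mu$.
  The kernel of~$D_{\frk/\fra}$ on~$(V^\mu)^*\otimes\Sigma_{\frk/\fra}$
  is a sum of lines, one for each element~$w$ of the Weyl group.
  On this line, $\fra$ acts by~$-w(\mu+\rho)$,
  and~$\Gamma_{\frk/\fra}$ acts by~$\sign(w)$.
\end{Theorem}

Fix maximal tori~$S\subset T$ of~$H\subset G$, with Weyl groups~$W_H$, $W_G$,
positive roots~$\Delta_H^+$, $\Delta_G^+$ and half sums~$\rho_H$, $\rho_G$.
Let~$\Lambda\subset i\frt^*$ be the weight lattice of~$T$.
We label~$\hat G$ by highest weights and put
	$$A_G(f)(X)=\sum_{w\in W_G}\sign(w)\,f(wX)
	\qquad\text{and}\qquad
	\Pi_G=\prod_{\beta\in\Delta_G^+}\beta\;,$$
and likewise for~$H$.
We orient~$\frg/\frs$ and~$\frt/\frs$ by requiring that
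	$$\frg/\frs=\frm\oplus\frh/\frs=\frg/\frt\oplus\frt/\frs$$
as oriented spaces.

Let~$V^\kappa$ be an irreducible unitary $\frh$-module
such that~$\Sigma_\frm\otimes V^\kappa$ integrates to~$H$,
and put~$\lambda=\kappa+\rho_H$.
The Clifford module~$G\times_H(\Sigma_\frm\otimes V^\kappa)$
has a local twisting bundle~$V^\kappa M$.
This bundle and~$TM$ carry the reductive connection~$\nabla^0$,
defined by the horizontal distribution~$\frm$ on~$G\to M$.
The {\em reductive Dirac operator\/}~$\Dsl^\kappa$ is~$D_{\frg/\frh}$,
with~$\frg$ acting by left invariant vector fields
on functions~$G\to\Sigma_\frm\otimes V^\kappa$.
The Dirac operator~$D^\kappa$ twisted by~$(V^\kappa M,\nabla^0)$ is given
by the same formula with~$\frac18$ in place of~$\frac1{12}$.
In particular, $D^\kappa-\Dsl^\kappa$ is bounded.

If~$\rk G=\rk H+1$, let~$E\in\frt/\frs$ be the unit vector
whose Killing field on~$T/S$ is positively oriented; thus~$-E$ is a positive base.
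Let~$\delta$ be the generator of the weights of~$T/S$ with~$-i\delta(E)>0$.
The weights of~$\Sigma_\frm$ are congruent to~$\rho_H-\rho_G|_\frs$
modulo weights of~$S$.
So~$\lambda-\rho_G|_\frs$ is a weight of~$S$, and it extends to~$T$.
Hence there is exactly one~$\alpha\in\rho_G+\Lambda$ with
\begin{equation}\label{AlphaDef}
  \alpha|_\frs=\lambda\qquad\text{and}\qquad
  -i(\alpha-\delta)(E)<0\le-i\alpha(E)\;.
\end{equation}
If~$\alpha(E)=0$, then~$\alpha$ is the extension of~$\lambda$ by zero
for every choice of~$\Delta_G^+$.
In this case, we choose~$\Delta_G^+$ so that~$\alpha$ is dominant.

\begin{Proposition}\label{SpecProp}
  Let~$\dim M$ be odd.
  If~$\rk G\ne\rk H+1$, then~$\Xi(\Dsl^\kappa)=0$.
  If~$\rk G=\rk H+1$, then as formal sums,
	$$\sum_{\gamma\in\hat G}(\eta+h)\bigl({}^{\gamma\!}\Dsl^\kappa\bigr)
		\,A_G\bigl(e^{\gamma+\rho_G}\bigr)
	=A_G\biggl(\sum_{k\ge0}e^{\alpha+k\delta}
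		-\sum_{k<0}e^{\alpha+k\delta}\biggr)\;.$$
\end{Proposition}

The proof is a finite-dimensional form of the argument in~\cite{G1}.
For the splitting~\eqref{Stages}, see also~\cite{Sl} and~\cite{HPR}.

\begin{proof}
Let~$\frk=\frh$ or~$\frk=\frt$.
Then~$\Sigma_{\frg/\frs}=\Sigma_{\frg/\frk}\otimes\Sigma_{\frk/\frs}$,
where the Clifford action of the odd-dimensional summand is multiplied
by the chirality operator of the even-dimensional one.
Sort the cubic terms of~$D_{\frg/\frs}$
by the number of indices in~$\frk/\frs$.
Those with two such indices vanish because~$\frk$ is a subalgebra.
Those with one supply the action of~$\frk$ on~$\Sigma_{\frg/\frk}$.
Thus on~$(V^\gamma)^*\otimes\Sigma_{\frg/\frs}$,
\begin{equation}\label{Stages}
  D_{\frg/\frs}
  =D_{\frh/\frs}+\Gamma_{\frh/\frs}\,D_{\frg/\frh}
  =D_{\frg/\frt}+\Gamma_{\frg/\frt}\,D_{\frt/\frs}\;,
\end{equation}
where~$D_{\frk/\frs}$ is formed with the
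$\frk$-module~$(V^\gamma)^*\otimes\Sigma_{\frg/\frk}$.
In each sum the two terms anticommute,
because~$D_{\frg/\frk}$ is odd and commutes with~$\frk$.

Restrict to the subspace of $\frs$-weight~$-\lambda$,
and write either sum as~$P+P'$.
On~$(\ker P)^\perp$, the operators~$P+rP'$ are invertible for all real~$r$,
since their squares are~$P^2+r^2P'^2$.
Moreover, $P$ has signature zero because it anticommutes with a chirality operator.
So~$D_{\frg/\frs}$ has the same signature and nullity as~$P'|_{\ker P}$.
We determine this operator for both sums by Theorem~\ref{KostantThm}.

In the first sum, $w(\mu+\rho_H)=\lambda$ forces~$w=1$ and~$\mu=\kappa$. Hence
	$$\ker P=\Hom_\frh\bigl((V^\kappa)^*,(V^\gamma)^*\otimes\Sigma_\frm\bigr)
	=\Hom_H\bigl(V^\gamma,\Sigma_\frm\otimes V^\kappa\bigr)\;,$$
and on this space~$\Gamma_{\frh/\frs}=1$ and~$P'={}^{\gamma\!}\Dsl^\kappa$.
In the second sum, $\ker P$ consists of one copy of~$\Sigma_{\frt/\frs}$
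for each~$\nu=w(\gamma+\rho_G)$ with~$\nu|_\frs=\lambda$.
On this copy,
	$$P'=-\sign(w)\sum_j\nu(e_j)\,c(e_j)\;,$$
where~$e_j$ runs through an orthonormal base of~$\frt/\frs$.

If~$\dim\frt/\frs>1$, this anticommutes with~$c(v)$ for a unit
vector~$v\in\frt/\frs$ with~$\nu(v)=0$, so its signature is zero.
If~$\dim\frt/\frs=1$, then~$c(E)=i$, $\nu=\alpha+k\delta$ with~$k\in\Z$,
and~$P'=-i\nu(E)\sign(w)$.
The eigenvalue zero occurs only if~$\nu=\alpha$ and~$\alpha(E)=0$,
and then~$w=1$ by our choice of~$\Delta_G^+$.
So~$\nu$ contributes~$\sign(w)$ to~$(\eta+h)({}^{\gamma\!}\Dsl^\kappa)$
if~$k\ge0$, and~$-\sign(w)$ if~$k<0$.
Every regular~$\nu\in\alpha+\Z\delta$ arises from exactly one pair~$(\gamma,w)$
and satisfies~$A_G(e^\nu)=\sign(w)\,A_G(e^{\gamma+\rho_G})$,
whereas~$A_G(e^\nu)=0$ for singular~$\nu$.
Summing over~$\gamma$ gives the claim.
\end{proof}

\section{Twisting by a virtual representation}\label{TwistSection}

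In sections~\ref{TwistSub} and~\ref{IntSub}, we assume that~$\dim M$ is odd.
Then~$\rk G-\rk H$ is odd as well.

\subsection{A twisting formula}\label{TwistSub}
Choose a torus~$S'$ with~$S\subset S'\subset T$ and~$\dim S'=\dim S+1$,
and choose~$\delta\in\Lambda$ whose restriction generates the weights of~$S'/S$.
If~$\rk G=\rk H+1$, then~$S'=T$, and we take~$\delta$ as
in section~\ref{RedSection}. The product
\begin{equation}\label{UDef}
  \chi_U=\prod_{w\in W_G}\bigl(1-e^{w\delta}\bigr)
\end{equation}
is $W_G$-invariant and nonzero,
so it is the character of a nonzero virtual representation~$U=U^+-U^-$ of~$G$.
It vanishes on~$S$, hence on~$H$.
Therefore~$U^+\cong U^-$ as unitary $H$-modules,
and we can identify the equivariant Hermitian
bundles~$M\times U^\pm\cong G\times_HU^\pm$.
Their trivial connections become two invariant connections~$\nabla^\pm$
on one bundle, with Chern character forms~$\chi_{U^\pm}(e^{-X})$.
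The smooth odd form~$\sigma_X=\chsl_X(M\times U^+,\nabla^-,\nabla^+)$
thus satisfies
\begin{equation}\label{SigmaEq}
  d_X\sigma_X=\chi_U\bigl(e^{-X}\bigr)\;.
\end{equation}

\begin{Proposition}\label{TwistProp}
  Let~$D$ be a Dirac operator as in section~\ref{VarSection}.
  Write~$\Adach_X(TM,\nabla\LC)\ch_X(V,\nabla)=\omega_X+d_X\tilde\omega_X$,
  where~$\tilde\omega_X$ is any odd equivariant form.
  Then~$\chi_U\,\Xi(D)$ is a finite sum, and
	$$\chi_U\bigl(e^{-X}\bigr)\,\biggl(\eta_X(D)-2\int_M\tilde\omega_X\biggr)
	=2\int_M\sigma_X\,\omega_X
		+\bigl(\chi_U\,\Xi(D)\bigr)\bigl(e^{-X}\bigr)\;.$$
\end{Proposition}

\begin{proof}
Twisting~$D$ by~$\nabla^\pm$ gives the operator~$D^\pm=D\otimes1$
on~$L^2(\mathcal E)\otimes U^\pm$.
Directly from the definitions,
	$$\eta_X(D^\pm)=\chi_{U^\pm}\bigl(e^{-X}\bigr)\,\eta_X(D)
	\qquad\text{and}\qquad
	\Xi(D^\pm)=\chi_{U^\pm}\,\Xi(D)\;.$$
Proposition~\ref{VarProp} for~$D^-$ and~$D^+$ now reads
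	$$\chi_U\bigl(e^{-X}\bigr)\,\eta_X(D)
	=2\int_M\sigma_X\,(\omega_X+d_X\tilde\omega_X)
		+\bigl(\chi_U\,\Xi(D)\bigr)\bigl(e^{-X}\bigr)\;.$$
By Stokes' theorem and~\eqref{SigmaEq},
$\int_M\sigma_X\,d_X\tilde\omega_X=\chi_U(e^{-X})\int_M\tilde\omega_X$.
\end{proof}

\subsection{The Chern-Simons integral on
\texorpdfstring{$G/H$}{G/H}}\label{IntSub}
We use the localisation formula in its simplest form.

\begin{Theorem}[{\cite[Theorem~7.11]{BGV}}]\label{LocThm}
  Let a compact Lie group act on a closed oriented manifold~$N$.
  If~$X_N$ has isolated zeros and~$d_X\omega=0$, then
	$$\int_N\omega=\sum_{X_N(p)=0}\frac{\omega^{[0]}(p)}{\prod_j(-\mu_j)}\;,$$
  where~$\omega^{[0]}$ is the part of degree zero,
  and~$T_pN$ is written as an oriented sum of complex lines
  on which~$e^{tX}$ acts by~$e^{t\mu_j}$.
\end{Theorem}

Let~$\theta=g^{-1}dg$, and let subscripts denote orthogonal projections.
For a closed subgroup~$K\subset G$,
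the connection~$\theta_\frk$ on~$G\to G/K$
has equivariant curvature~$2\pi i\,Y_K$, where
	$$Y_K=\Bigl(\Ad_g^{-1}X
		-\frac1{4\pi i}\,[\theta_{\frg/\frk},\theta_{\frg/\frk}]\Bigr)_\frk\;.$$
A $K$-invariant analytic germ~$f$ at~$0\in\frk$ gives
the $d_X$-closed Chern-Weil form~$f(Y_K)$ on~$G/K$.
If~$S\subset K$, then~$[\frk,\frg/\frk]\subset\frg/\frk$ implies
\begin{equation}\label{YStages}
  Y_S=\Bigl(Y_K-\frac1{4\pi i}\,[\theta_{\frk/\frs},\theta_{\frk/\frs}]\Bigr)_\frs\;.
\end{equation}

We write~$X|_\frs$ for the projection of~$X\in\frt$ to~$\frs$.
Call~$X\in\frt$ {\em generic\/} if it is small and regular,
and no~$wX$ lies in~$\ker\delta$ or, in case~$S'\ne T$, in~$\frs'$.

\begin{Proposition}\label{IntProp}
  Let~$f$ be an invariant analytic germ on~$\frh$,
  and let~$\varphi$ be an analytic germ on~$\frs$
  with~$A_H(\varphi)(Z)=f(Z)\,\Pi_H(-Z)$.
  Let~$X$ be generic. If~$\rk G=\rk H+1$, then
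	$$\int_M\sigma_X\,f(Y_H)
	=\chi_U\bigl(e^{-X}\bigr)\sum_{w\in W_G}
		\frac{\varphi(wX|_\frs)}{\delta(-wX)\,\Pi_G(-wX)}\;.$$
  Otherwise, the integral vanishes.
\end{Proposition}

The first step of the proof is a standard fibre integration,
which also occurs in~\cite{G3}.
The second is a variant of Kalkman's localisation
on manifolds with boundary~\cite{Ka}.

\begin{proof}
We first show that~$f(Y_H)$ is the integral of~$\varphi(Y_S)$
over the fibres of~$G/S\to M$.
For the group~$H$ in place of~$G$, and a small regular~$Z\in\frs$
in place of~$X$, Theorem~\ref{LocThm} gives
\begin{equation}\label{Flag}
  \int_{H/S}\varphi\Bigl(\Bigl(\Ad_h^{-1}Z
	-\frac1{4\pi i}\,[\theta_{\frh/\frs},\theta_{\frh/\frs}]\Bigr)_\frs\Bigr)
  =\sum_{w\in W_H}\frac{\varphi(wZ)}{\Pi_H(-wZ)}=f(Z)\;.
\end{equation}
By invariance, the outer terms agree as analytic functions of~$Z\in\frh$.
So we may fix~$g\in G$ and
substitute~$Z=Y_H|_g\in\frh_\C\otimes\Lambda^{\mathrm{even}}T^*_{gH}M$.
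Along the fibre over~$gH$, the tangent space of~$G/S$
splits as~$T_{gH}M\oplus T(H/S)$.
The form~$Y_H|_{gh}=\Ad_h^{-1}Z$ lives on the first summand,
and~$\theta_{\frh/\frs}$ on the second.
By~\eqref{YStages}, the left hand side of~\eqref{Flag}
is therefore the fibre integral of~$\varphi(Y_S)$.
Omitting pullbacks from the notation, we get
	$$\int_M\sigma_X\,f(Y_H)=\int_{G/S}\sigma_X\,\varphi(Y_S)\;.$$

Let~$S'$ act on~$\C$ by~$e^{-\delta}$,
and consider the sphere bundle~$N=G\times_{S'}(\C\cup\{\infty\})$ over~$G/S'$.
The map~$gS\mapsto[g,1]$ identifies~$G/S$ with the boundary
of the disc bundle~$\{|z|\le1\}$.
We orient~$N$ accordingly.
If~$S'=T$, our choice of~$E$ makes this the orientation given by~$\frg/\frt$
and~$\C$.
By~\eqref{YStages} for the abelian group~$K=S'$,
the form~$\varphi(Y_S)$ is a pullback from~$G/S'$.
So it extends to a $d_X$-closed form on~$N$ with no part of top degree.

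Pull~$\sigma_X$ back radially to~$\{0<|z|<\infty\}$.
Let~$\psi(|z|)$ be smooth, zero near~$z=0$, and equal to~$1$ for~$|z|\ge1$.
By~\eqref{SigmaEq}, the $d_X$-closed form
	$$\omega=\bigl(d_X(\psi\,\sigma_X)-\chi_U(e^{-X})\bigr)\,\varphi(Y_S)$$
vanishes for~$|z|\ge1$, so it is smooth on~$N$.
Stokes' theorem on the disc bundle gives
	$$\int_N\omega=\int_{G/S}\sigma_X\,\varphi(Y_S)\;.$$

Now apply Theorem~\ref{LocThm}.
A zero of~$X_N$ lies over a point~$gS'$ with~$\Ad_g^{-1}X\in\frs'$,
and then~$\Ad_g^{-1}X=wX$ for some~$w\in W_G$.
If~$S'\ne T$, there is no such point.
If~$S'=T$, there is one for each~$w$,
and the zeros above it are~$z=0$ and~$z=\infty$.
Only~$z=0$ contributes.
There~$\omega^{[0]}=-\chi_U(e^{-X})\,\varphi(wX|_\frs)$,
and the~$\mu_j$ are~$-\delta(wX)$ and the~$\beta(wX)$ for~$\beta\in\Delta_G^+$.
\end{proof}

\subsection{The formula for the
\texorpdfstring{$\eta$}{eta}-invariant}\label{MainSub}
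For~$Z\in\frh$, put~$\Adach_\frm(Z)=\det^{1/2}\Adach(\ad_Z|_\frm)$.
On~$\frs$, we have
\begin{equation}\label{ASplit}
  \prod_{\beta\in\Delta_G^+}\Adach(\beta)
  =\Adach_\frm\prod_{\beta\in\Delta_H^+}\Adach(\beta)\;.
\end{equation}

\begin{Theorem}[{cf.~\cite[Theorem~2.33]{G3}}]\label{Main}
  If~$\rk G=\rk H+1$, then
  \begin{multline*}
    \eta_X(D^\kappa)
    =I^\kappa(X)+2\int_M\Adachsl_X\bigl(TM,\nabla^0,\nabla\LC\bigr)
		\,\ch_X\bigl(V^\kappa M,\nabla^0\bigr)\\
	+\sum_{\gamma\in\hat G}\chi_G^\gamma\bigl(e^{-X}\bigr)
		\Bigl(\eta\bigl({}^{\gamma\!}D^\kappa\bigr)
		-(\eta+h)\bigl({}^{\gamma\!}\Dsl^\kappa\bigr)\Bigr)\;,
  \end{multline*}
  where~$I^\kappa$ is the invariant power series given on~$\frt$ by
  \begin{multline*}
    I^\kappa(X)=\frac2{\Pi_G(-X)}\sum_{w\in W_G}\frac{\sign(w)}{\delta(wX)}
	\Biggl(\Adach\bigl(\delta(wX)\bigr)\,e^{-(\alpha-\frac\delta2)(wX)}
		\prod_{\beta\in\Delta_G^+}\Adach\bigl(\beta(wX)\bigr)\\
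	-e^{-(\kappa+\rho_H)(wX|_\frs)}
		\prod_{\beta\in\Delta_G^+}\Adach\bigl(\beta(wX|_\frs)\bigr)\Biggr)\;,
	\tag1
  \end{multline*}
  or equivalently by
  \begin{multline*}
    I^\kappa(X)
    =-\frac{A_G\bigl(e^{\alpha-\frac\delta2}/\sinh\frac\delta2\bigr)}
		{A_G(e^{\rho_G})}(-X)\\
	+\frac2{\#W_H}\sum_{w\in W_G}
	\frac{\chi_H^\kappa\bigl(e^{-wX|_\frs}\bigr)
		\,\bigl(\Adach_\frm\Pi_H\bigr)(-wX|_\frs)}
		{\delta(-wX)\,\Pi_G(-wX)}\;.\tag2
  \end{multline*}
  If~$\rk G\ne\rk H+1$, then
  \begin{multline*}
    \eta_X(D^\kappa)
    =2\int_M\Adachsl_X\bigl(TM,\nabla^0,\nabla\LC\bigr)
		\,\ch_X\bigl(V^\kappa M,\nabla^0\bigr)\\
	+\sum_{\gamma\in\hat G}\chi_G^\gamma\bigl(e^{-X}\bigr)
		\Bigl(\eta\bigl({}^{\gamma\!}D^\kappa\bigr)
		-\eta\bigl({}^{\gamma\!}\Dsl^\kappa\bigr)\Bigr)\;.\tag3
  \end{multline*}
  The sums over~$\hat G$ are finite,
  and setting~$X=0$ gives~$\eta(D^\kappa)$.
\end{Theorem}

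\begin{proof}
If~$\dim M$ is even, then~$\Gamma_\frm$ anticommutes with~$D^\kappa$,
$\Dsl^\kappa$ and~$c(X_M)$, and the integrand in~(3) is odd.
So all terms in~(3) vanish.
Let~$\dim M$ be odd from now on.

The bracket in~(1) vanishes for~$wX\in\frs$ by~\eqref{AlphaDef},
so it is divisible by~$\delta(wX)$.
An alternating sum is divisible by~$\Pi_G$.
Hence~(1) defines a $W_G$-invariant analytic function near~$0$.
An invariant power series on~$\frg$ is determined by its restriction to~$\frt$,
and~$\C[\![\frt^*]\!]$ has no zero divisors.
So it suffices to prove the formulas on~$\frt$
after multiplication by~$\chi_U(e^{-X})$.
By Proposition~\ref{TwistProp}, both sides then converge near~$0$,
and we may take~$X$ generic.

Put~$f(Z)=\Adach_\frm(Z)\,\chi_H^\kappa(e^{-Z})$
and apply Proposition~\ref{TwistProp} to~$D^\kappa$ with
\begin{align*}
  \omega_X&=\Adach_X\bigl(TM,\nabla^0\bigr)\,\ch_X\bigl(V^\kappa M,\nabla^0\bigr)
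	=f(Y_H)\;,\\
  \tilde\omega_X&=\Adachsl_X\bigl(TM,\nabla^0,\nabla\LC\bigr)
	\,\ch_X\bigl(V^\kappa M,\nabla^0\bigr)\;.
\end{align*}
If~$\rk G\ne\rk H+1$, then~$\int_M\sigma_X\omega_X=0$
by Proposition~\ref{IntProp}.
Also, $\Xi(D^\kappa)=\Xi(D^\kappa)-\Xi(\Dsl^\kappa)$
by Proposition~\ref{SpecProp}, and this sum is finite by~\eqref{Gap}.
This proves~(3).

Let~$\rk G=\rk H+1$
and~$\tilde\Xi=\sum_\gamma(\eta+h)({}^{\gamma\!}\Dsl^\kappa)\,\chi_G^\gamma$.
Then~$\Xi(D^\kappa)-\tilde\Xi$ is finite by~\eqref{Gap},
and it gives the sum over~$\hat G$ in the theorem.
It remains to show that
\begin{equation}\label{Goal}
  \bigl(\chi_U\,\tilde\Xi\bigr)\bigl(e^{-X}\bigr)+2\int_M\sigma_X\,f(Y_H)
  =\chi_U\bigl(e^{-X}\bigr)\,I^\kappa(X)\;.
\end{equation}
Multiply the identity of Proposition~\ref{SpecProp} by~$\chi_U$.
This is $W_G$-invariant and contains the factor~$1-e^\delta$, and
	$$\bigl(1-e^\delta\bigr)
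	\biggl(\sum_{k\ge0}e^{\alpha+k\delta}-\sum_{k<0}e^{\alpha+k\delta}\biggr)
	=2e^\alpha\;.$$
By Weyl's character formula, we get the identity of finite sums
	$$A_G(e^{\rho_G})\,\chi_U\,\tilde\Xi
	=A_G\Bigl(2e^\alpha\,\frac{\chi_U}{1-e^\delta}\Bigr)\;.$$
So for any~$\varphi$ as in Proposition~\ref{IntProp},
the left hand side of~\eqref{Goal} is~$\chi_U(e^{-X})$ times
\begin{equation}\label{Result}
  -\frac{A_G\bigl(e^{\alpha-\frac\delta2}/\sinh\frac\delta2\bigr)}
	{A_G(e^{\rho_G})}(-X)
  +2\sum_{w\in W_G}\frac{\varphi(wX|_\frs)}{\delta(-wX)\,\Pi_G(-wX)}\;.
\end{equation}
The choice~$\varphi(Z)=f(Z)\,\Pi_H(-Z)/\#W_H$ gives~(2).
By~\eqref{ASplit} and Weyl's formulas for~$H$, we may also
choose~$\varphi=e^{-\lambda}\prod_{\beta\in\Delta_G^+}\Adach(\beta)|_\frs$.
Then~\eqref{Result} becomes~(1),
because~$1/\sinh\frac\delta2=2\Adach(\delta)/\delta$
and~$1/A_G(e^{\rho_G})=\prod_{\beta\in\Delta_G^+}\Adach(\beta)/\beta$.
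\end{proof}

\begin{Remark}\label{Compare}
We compare this with the statement in the arXiv version of~\cite{G3},
where the connectedness of~$G$ and~$H$ and the condition~$\alpha\in\rho_G+\Lambda$
are implicit.
\begin{enumerate}
\item[(a)] Formula~(1) is the one printed there, with two conventions made precise.
  The ``positive'' vector~$E$ has to be the one with positive Killing field.
  For~$G=\mathrm{SU}(2)$ and trivial~$H$, the term~$I^\kappa(0)$
  and the Chern-Simons term are then~$\mp\frac16$ and~$\pm\frac16$,
  and they cancel as they must.
  Also, if~$\alpha(E)=0$ and~$\alpha=w(\gamma+\rho_G)$ is not dominant,
  the proof of Proposition~\ref{SpecProp} shows that~$h$ has to be replaced
  by~$\sign(w)\,h$.
\item[(b)] In~(2), the printed formula lacks the first minus sign and has an
  extra factor~$\sign(w)$ in the Weyl sum.
  Both changes are needed for~(2) to agree with~(1).
  Our~$\Adach_\frm\Pi_H$ is written there
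  as~$\Pi_G|_\frs\big/\prod2\sinh\frac\beta2$,
  with~$\beta$ running over the positive weights of~$\frm$.
\item[(c)] In~(3), the printed formula has~$(\eta+h)({}^{\gamma\!}\Dsl^\kappa)$,
  which is correct only if~$\ker\Dsl^\kappa=0$.
  For a three-torus~$G$ and trivial~$H$, it would give~$\eta(D)=-2$,
  although the spectrum is symmetric.
\end{enumerate}
\end{Remark}

The same argument covers the odd signature operator~$B$
on an odd-dimensional~$M$, cf.~\cite[Corollary~2.34]{G3}.
It is the Dirac operator twisted by the local spinor bundle~$\mathcal S$
with its Levi-Civita connection.
Decompose~$\Sigma_\frm=\bigoplus_jV^{\kappa_j}$ under~$\frh$,
and put~$\tilde B=\bigoplus_j\Dsl^{\kappa_j}$
and~$\hat L_X(TM,\nabla)=\Adach_X(TM,\nabla)\ch_X(\mathcal S,\nabla)$.

\begin{Corollary}
  Theorem~\ref{Main} holds for~$B$ and~$\tilde B$
  in place of~$D^\kappa$ and~$\Dsl^\kappa$,
  with~$\sum_jI^{\kappa_j}$ in place of~$I^\kappa$
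  and with the Chern-Simons term~$2\int_M\Ldachsl_X(TM,\nabla^0,\nabla\LC)$.
  If~$\rk G=\rk H+1$, the kernel of each~$\Dsl^{\kappa_j}$ is counted
  with the sign of Remark~\ref{Compare}~(a).
\end{Corollary}

\begin{proof}
Apply Proposition~\ref{TwistProp} with~$\omega_X=\hat L_X(TM,\nabla^0)$
and~$\tilde\omega_X=\Ldachsl_X(TM,\nabla^0,\nabla\LC)$.
The operator~$B-\tilde B$ is bounded,
and~$\omega_X$ is the sum of the forms~$f(Y_H)$ for the~$\kappa_j$.
The rest of the proof above applies to each summand.
\end{proof}

\end{document}
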